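\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=2.35cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\g{\mathfrak{g}}
\def\z{\mathfrak{z}}
\def\h{\mathfrak{h}}
\def\dd{\mathrm{d}}
\def\ad{\mathrm{ad}}
\def\supp{\operatorname{supp}}
\def\Bkg{G{-}\mathsf{Bkg}}
\def\QFT{\mathfrak{A}}
\def\WW{\mathfrak{W}}
\def\GG{\mathcal{G}}
\def\SS{\mathcal{S}}
\def\bA{\bar{A}}
\def\sb{\mathsf{b}}
\def\sr{\mathsf{r}}
\def\sh{\mathsf{h}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Interactions restore locality for quantized principal connections\\ on Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

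\begin{document}
\maketitle

\begin{abstract}
Free electromagnetism violates the locality axiom of locally covariant quantum field theory: an embedding of spacetimes need not induce an injective map of observables. We prove that interactions remove this defect. For anomaly-free Yang-Mills theories with compact structure group, scalars and fermions, we construct to all orders of renormalized perturbation theory a covariant functor from principal bundles with background connection over four-dimensional globally hyperbolic spacetimes to $\ast$-algebras. It satisfies causality and the time-slice axiom. It satisfies locality if and only if no nonzero central element of the gauge algebra acts trivially on all matter fields. In particular, perturbative QED and QCD are locally covariant quantum field theories in the strict sense, for arbitrary topology and without setting any charge to zero. For classical pure Yang-Mills theory we answer the same question non-perturbatively and for all bundles at once: locality holds if and only if the structure group is simply connected.
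\end{abstract}

\section{Introduction}

Following Brunetti, Fredenhagen and Verch \cite{BFV}, a quantum field theory on curved spacetimes is understood as a functor. It attaches an algebra of observables to each globally hyperbolic spacetime and a homomorphism to each causal embedding. Besides causality and the time-slice axiom one asks for the \emph{locality property}: all these homomorphisms should be injective, so that the observables of a region and their relations do not depend on the spacetime surrounding it. For matter fields this holds in the free case and in perturbation theory \cite{BF,BDF,CF}.

For electromagnetism it fails \cite{DL,SDH}. The electric flux through a non-contractible sphere is a nonzero observable, but Gauss' law maps it to zero as soon as the sphere is filled in. Benini, Dappiaggi and Schenkel \cite{BDS} showed that the failure persists when the theory is formulated on principal bundles, and they recovered locality by setting all electric charges to zero. This works only for an algebra that cannot detect flat connections. Once these are detected, no quotient of the theory is local \cite{BDHS}. If one sums over bundles, magnetic fluxes cause a second failure \cite{BSS}. It has therefore become customary to drop injectivity for gauge theories, see e.g.\ \cite{BBS}.

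All these results concern free fields. Benini \cite{Benini} suggested that dynamical charged matter might restore locality, and asked which fields could cure the magnetic failure. Similar expectations relate the completeness of the charge spectrum to Haag duality \cite{CHMP}. Interacting gauge theories have been constructed perturbatively \cite{DF99,Hollands,FR,Tehrani,Frob,TZ,Zahn}, but to our knowledge the question has remained open. The gauge-fixed algebras of these works embed into each other. Observables, however, are cohomology classes, and an injective map of complexes need not be injective on cohomology.

We prove that the perturbative quantum theory is local if and only if the gauge algebra acts faithfully on the direct sum of itself and the matter representations. Thus the violation of locality occurs exactly when the model contains a completely decoupled photon. The mechanism is that the flux through a filled-in sphere now equals the enclosed charge, and this charge is an independent variable. To turn this into a proof one has to exclude \emph{every} new relation among observables, on every background and at every order in $\hbar$.

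The paper is organized as follows. Section \ref{sec:prelim} fixes the models and states the renormalization theorems on which we rely. In particular, the existence of anomaly-free time-ordered products is taken from \cite{Hollands,TZ,Zahn}.

In Section \ref{sec:functor} we construct a functor to differential graded algebras that deforms the classical Batalin-Vilkovisky (BV) complex. We use the algebraic adiabatic limit of \cite{BF,BDF}. The differential plays the role of the commutator with the interacting BRST charge of \cite{Hollands,Tehrani}, but it needs no compact Cauchy surface. See \cite{RS} for a related treatment of the region where the interaction is switched on.

In Section \ref{sec:linear} we construct homotopies for the linearized theory that respect wave front sets, and we deduce the time-slice axiom. Section \ref{sec:gauss} is the core of the paper. The obstruction to extending a linearized solution is a moment map, as in \cite{AMM}, and we cancel it by quadratic terms located in the added region. An analogous idea is used for the Einstein equations in \cite{CR}. The same terms show that the classical BV cohomology vanishes in degree $-1$. In Section \ref{sec:locality} these two facts yield the main result, Theorem \ref{theo:main}.

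The quantum results are statements about formal power series. In Section \ref{sec:magnetic} we treat classical pure Yang-Mills theory non-perturbatively and show that a simply connected structure group also removes the magnetic failure.

\section{\label{sec:prelim}Preliminaries}

\subsection{Spacetimes and backgrounds}

A {\bf spacetime} $M$ is a connected, oriented, time-oriented and globally hyperbolic Lorentzian four-manifold. We write $J^\pm$ for causal futures and pasts, and $J=J^+\cup J^-$. Cauchy surfaces are smooth and spacelike. An {\bf embedding} is isometric, preserves both orientations and has open causally convex image. We regard it as an inclusion $M_1\subseteq M_2$. By \cite[Theorem 1.1]{BS}, every compact acausal spacelike hypersurface with boundary is contained in a Cauchy surface. If $M_1$ has a compact Cauchy surface, then this is a Cauchy surface of $M_2$ \cite[Appendix A]{FV}.

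A closed set is {\bf past compact} if it meets $J^-(K)$ in a compact set for each compact $K$. Future compact sets are defined dually, and {\bf time-compact} means both. A {\bf switching function} is a real $\chi\in C^\infty(M)$ with $\supp\chi$ past compact and $\supp(1-\chi)$ future compact. Switching functions form a convex set.

\begin{defi}
A {\bf model} consists of a compact connected Lie group $G$ with an invariant inner product on $\g$, scalars $\phi$ in an orthogonal representation $U_b$, and Weyl fermions $\psi,\bar\psi$ in a unitary representation $U_f$. The action is the Yang-Mills action with minimal coupling, plus invariant mass terms, Yukawa terms and a scalar potential with terms of degree two to four. We set
\[
\z:=\{\xi\in\g:\ \xi\text{ acts trivially on }\g\oplus U_b\oplus U_f\}
\]
and call the model {\bf faithful} if $\z=0$.
\end{defi}

Either representation may be zero, and a Dirac field is a pair of Weyl fields. Every model with semisimple $G$ is faithful. For $G=U(1)$, faithfulness means that some field is charged.

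\begin{defi}
The category $\Bkg$ has the following objects and morphisms:
\begin{itemize}
\item An object $\Xi$ is a spacetime $M$ with a spin structure, a principal $G$-bundle $P$ over $M$ and a solution $\bA$ of the source-free Yang-Mills equation on $P$.
\item A morphism $f:\Xi_1\to\Xi_2$ is a map of principal bundles and spin structures that covers an embedding and preserves $\bA$.
\end{itemize}
\end{defi}

\subsection{The classical complex}

We expand around $\bA$ and vanishing matter fields, writing $A=\bA+a$. All sections are complexified, and $\psi,\bar\psi$ are independent. The linearized theory is the complex of smooth sections
\[
L^{-1}\xrightarrow{\ Q\ }L^0\xrightarrow{\ Q\ }L^1\xrightarrow{\ Q\ }L^2
\]
of ghosts, fields $\Phi=(a,\phi,\psi,\bar\psi)$, antifields and ghost antifields. The arrows are the covariant derivative $D_{\bA}$, the linearized field equation and the formal adjoint $\delta_{\bA}$ of $D_{\bA}$. Let $\SS\subseteq L^0$ be the space of linearized solutions.

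There is a differential operator $\mathsf w$ of degree $-1$ such that $Q\mathsf w+\mathsf wQ$ is normally hyperbolic, a Green's witness in the sense of \cite{BMS}. On $L^0$ it is $\delta_{\bA}$ and on $L^2$ it is $D_{\bA}$. On $L^1$ it is the identity for bosons and a Dirac operator for fermions. The retarded/advanced Green's operators $\mathsf G^\pm$ act on sections with past/future compact support \cite{Bar} and commute with $Q$. Hence
\begin{equation}\label{eq:hpm}
\sh^\pm:=\mathsf w\,\mathsf G^\pm\qquad\text{satisfy}\qquad Q\sh^\pm+\sh^\pm Q=1 .
\end{equation}

Let $C_n(\Xi)$ be the space of {\bf microcausal} functionals of degree $n$ on $L$. These are the graded symmetric, compactly supported distributional sections on $M^n$ whose wave front set contains no $n$-tuple of covectors lying all in the closed future cone or all in the closed past cone. The classical BV complex is $C(\Xi):=\prod_{n\ge0}C_n(\Xi)$, graded by ghost number, with differential $s=s_0+s_1+\cdots$. Here $s_k$ raises the polynomial degree by $k$, and $s_0$ is the transpose of $Q$. Extension by zero makes $C$ a covariant functor.

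\begin{defi}
A continuous linear map between spaces of smooth sections is {\bf admissible} if the primed wave front set of its kernel contains only pairs of equal nonzero covectors and pairs of null covectors on one bicharacteristic strip.
\end{defi}

Properly supported pseudodifferential operators and smoothing operators are admissible. So are $\mathsf G^+\chi$ and $\mathsf G^-(1-\chi)$ for a switching function $\chi$ \cite{DH,IS}. Sums and composites of admissible maps are admissible \cite[Theorem 8.2.14]{Hormander}.

\begin{lem}\label{lem:admissible}
Microcausality is preserved if one inserts into an argument of a functional an admissible operator, a fixed smooth section, or a local polynomial in the fields and their derivatives.
\end{lem}
\begin{proof}
The transpose of a continuous map of smooth sections preserves compactness of supports. The wave front sets are estimated by \cite[Section 8.2]{Hormander}. An admissible operator relates a nonzero covector in one of the closed cones only to nonzero covectors in the same cone. A smooth section contributes the zero covector. For a local polynomial, note that a sum of covectors in one closed cone lies in that cone and vanishes only if all summands do.
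\end{proof}

\subsection{Time-ordered products}

For quantization one adds antighosts, auxiliary fields and their antifields, and fixes the background covariant Feynman gauge. Let $C^{\rm gf}(\Xi)$ be the resulting complex. The gauge fixing is undone by a linear change of variables given by differential operators, after which the new fields form contractible pairs. Hence there is a natural quasi-isomorphism $C\to C^{\rm gf}$.

The free off-shell algebra is $W(\Xi)=C^{\rm gf}(\Xi)[[\hbar]]$ with the $\star$-product of a Hadamard two-point function. Different choices are related by canonical isomorphisms that preserve supports and are the identity modulo $\hbar$. The algebra $W$ is functorial, causally disjoint elements commute in the graded sense, and $s_0$ extends to a natural square-zero derivation. We give $\hbar^kC_n^{\rm gf}$ the {\bf weight} $n+2k$. Both $\star$ and $s_0$ preserve it. The rescaling $\Phi\to\lambda\Phi$, $\hbar\to\lambda^2\hbar$ turns the weight into the power of the coupling constant, so series in the weight are the usual perturbation series.

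\begin{theo}[\cite{DF01,Hollands,FR,Frob}]\label{theo:T}
There are graded symmetric time-ordered products $T$ of compactly supported local functionals, with values in $W(\Xi)$. They are natural in $\Xi$ and unitary, preserve ghost number and weight, commute with functional derivatives and factorize causally. For an even local $V$ of weight at least three and a local $F$, put
\[
S(V):=T\big(e_\otimes^{iV/\hbar}\big),\qquad R_V(F):=S(V)^{-1}\star T\big(F\otimes e_\otimes^{iV/\hbar}\big).
\]
\begin{itemize}
\item[a)] $R_V(F)$ lies in $W(\Xi)$, depends only on $V$ near $J^-(\supp F)$, and is supported in $\supp F\cup(J^-(\supp F)\cap\supp V)$. Modulo $\hbar$ it equals $F\circ r_V$, where $r_V$ is the classical retarded M{\o}ller map.
\item[b)] The anomalous Ward identity
\begin{equation}\label{eq:ward}
s_0S(V)=\tfrac i\hbar\,T\big(X(V)\otimes e_\otimes^{iV/\hbar}\big),\qquad X(V)=s_0V+\tfrac12(V,V)+O(\hbar),
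\end{equation}
holds with a local functional $X(V)$ that depends locally and naturally on $V$. Here $(\,,)$ is the antibracket. The operator $\hat s_VF:=\frac{\dd}{\dd\tau}X(V+\tau F)|_{\tau=0}$ satisfies $\hat s_VX(V)=0$.
\end{itemize}
\end{theo}

Odd functionals are handled with auxiliary Grassmann parameters. Let $\mathcal L_{\rm int}$ be the part of the gauge-fixed BV Lagrangian of degree at least three, and let $V_\chi:=\int\chi\,\mathcal L_{\rm int}$.

\begin{defi}
The time-ordered products are {\bf anomaly-free} if, for all $\chi\in C_0^\infty(M)$, the support of $X(V_\chi)$ is disjoint from every open set on which $\chi=1$.
\end{defi}

\begin{theo}[\cite{Zahn}]\label{theo:zahn}
Let $G$ have at most one $U(1)$ factor and let the one-loop anomalies cancel, i.e.\ $\mathrm{tr}_{U_f}\xi^3=\mathrm{tr}_{U_f}\xi=0$ for all $\xi\in\g$. Then anomaly-free time-ordered products exist on $\Bkg$.
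\end{theo}

For pure Yang-Mills theory with semisimple $G$ this goes back to \cite{Hollands,TZ}. Until the end of Section \ref{sec:locality} we fix any model together with anomaly-free time-ordered products.

\section{\label{sec:functor}The quantum field theory functor}

Let $\chi$ be a switching function. By Theorem \ref{theo:T} a) we can define $R_\chi(F):=R_{V_\chi}(F)$ by cutting off $\chi$ far away. The same applies to
\[
R_\chi(F;F'):=\tfrac i\hbar\Big(S(V_\chi)^{-1}\star T\big(F\otimes F'\otimes e_\otimes^{iV_\chi/\hbar}\big)-(-1)^{|F||F'|}R_\chi(F')\star R_\chi(F)\Big).
\]
For even $F'$ this is the derivative of $R_V(F)$ with respect to $V$ in the direction $F'$. By causal factorization it vanishes if $\supp F'$ misses $J^-(\supp F)$. Graded symmetry gives
\begin{equation}\label{eq:glz}
R_\chi(F;F')-(-1)^{|F||F'|}R_\chi(F';F)=\tfrac i\hbar\,[R_\chi(F),R_\chi(F')] .
\end{equation}

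We also need locally finite sums $Y=\sum_jY_j$ of local functionals supported in one time-compact set. One example is $V_{\chi'}-V_\chi$. Another is $X_\chi:=X(V_\chi)$, which is defined by locality. It has no constant term, so it has a density with the same support as its Euler-Lagrange expression. By anomaly freedom this support lies in $\supp\chi\cap\supp(1-\chi)$. Both examples have weight at least three. We abbreviate $\hat s_\chi:=\hat s_{V_\chi}$.

\begin{lem}\label{lem:finite}
Let $Z$ be a past compact set containing $\supp\chi$ and all $\supp Y_j$. Let $F\in W(\Xi)$ be supported in a compact set $K$ and put $K^Z:=K\cup(J^-(K)\cap Z)$. Then $[R_\chi(Y_j),F]=0$ unless $\supp Y_j$ meets $J^+(K^Z)$.
\end{lem}
\begin{proof}
The support of $R_\chi(Y_j)$ lies in $J^-(\supp Y_j)\cap Z$. If the commutator is nonzero, this set contains a point of $J^+(K)$ or of $J^-(K)\cap Z$.
\end{proof}

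Since $K^Z$ is compact, only finitely many $j$ contribute. So for $Y$ of weight at least three,
\[
D_\chi(Y):=\tfrac i\hbar\sum_j[R_\chi(Y_j),\,\cdot\,]
\]
is a well-defined derivation of $W(\Xi)$ that raises the weight. We define
\begin{equation}
q_\chi:=s_0+D_\chi(X_\chi).
\end{equation}
For two switching functions put $\chi_\tau=\chi+\tau(\chi'-\chi)$ and $Y=V_{\chi'}-V_\chi$. The equation
\begin{equation}\label{eq:transport}
\tfrac{\dd}{\dd\tau}F_\tau+D_{\chi_\tau}(Y)F_\tau=0
\end{equation}
is solved recursively in the weight. It defines an algebra automorphism $\alpha_{\chi',\chi}:F_0\mapsto F_1$.

\begin{propo}\label{propo:q}
\begin{itemize}
\item[a)] For local $F$ we have $q_\chi R_\chi(F)=R_\chi(\hat s_\chi F)+R_\chi(X_\chi;F)$.
\item[b)] $q_\chi^2=0$.
\item[c)] $\alpha_{\chi'',\chi'}\alpha_{\chi',\chi}=\alpha_{\chi'',\chi}$ and $\alpha_{\chi',\chi}\,q_\chi=q_{\chi'}\,\alpha_{\chi',\chi}$.
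\item[d)] If $\chi=\chi'=1$ near $J^+(\supp F)$, then $\alpha_{\chi',\chi}R_\chi(F)=R_{\chi'}(F)$ and $q_\chi R_\chi(F)=R_\chi(\hat s_\chi F)$.
\end{itemize}
\end{propo}
\begin{proof}
Proof of a): We may take $F$ even. For compactly supported $V$, (\ref{eq:ward}) gives $s_0(S^{-1})=-\frac i\hbar R_V(X)\star S^{-1}$. Its derivative in the direction $F$ is
\[
s_0T\big(F\otimes e_\otimes^{iV/\hbar}\big)=T\big(\hat s_VF\otimes e_\otimes^{iV/\hbar}\big)+\tfrac i\hbar\, T\big(X\otimes F\otimes e_\otimes^{iV/\hbar}\big).
\]
The Leibniz rule now yields
\[
s_0R_V(F)+\tfrac i\hbar[R_V(X),R_V(F)]=R_V(\hat s_VF)+R_V(X;F).
\]
By (\ref{eq:glz}), a summand of $X$ that misses $J^-(\supp F)$ contributes equally to both sides. So the identity involves only $V$ near the past of a compact set, and it holds for $V_\chi$.

Proof of b): Write $X_\chi=\sum_jX_j$. The derivation $q_\chi^2$ is $\frac i\hbar$ times the commutator with
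\[
\sum_js_0R_\chi(X_j)+\tfrac{i}{2\hbar}\sum_{j,k}[R_\chi(X_j),R_\chi(X_k)] .
\]
By Lemma \ref{lem:finite}, only finitely many terms of these and the following sums contribute to the commutator with a compactly supported element. Sum a) over $F=X_k$. On the right we have $\hat s_\chi X_\chi=0$, and (\ref{eq:glz}) gives $\sum_{j,k}R_\chi(X_j;X_k)=\frac i{2\hbar}\sum_{j,k}[R_\chi(X_j),R_\chi(X_k)]$. On the left the double sum appears with coefficient $\frac i\hbar$. Hence the displayed expression vanishes.

Proof of c): Equation (\ref{eq:transport}) is parallel transport for a connection on the convex set of switching functions. Its curvature in the directions $Y,Y'$ is $\frac i\hbar$ times the commutator with
\[
R_\chi(Y';Y)-R_\chi(Y;Y')+\tfrac i\hbar[R_\chi(Y),R_\chi(Y')],
\]
which vanishes by (\ref{eq:glz}). The covariant derivative of $q_\chi$ is $\frac i\hbar$ times the commutator with $R_\chi(X_\chi;Y)+R_\chi(\hat s_\chi Y)-q_\chi R_\chi(Y)$, which vanishes by a).

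Proof of d): By (\ref{eq:glz}) the covariant derivative of $R_{\chi_\tau}(F)$ is $R_{\chi_\tau}(Y;F)$. This term and $R_\chi(X_\chi;F)$ vanish because $Y$ and $X_\chi$ are supported outside $J^+(\supp F)$.
\end{proof}

\begin{defi}
$\WW(\Xi)$ is the algebra of families $(F_\chi)$ in $W(\Xi)$ with $F_{\chi'}=\alpha_{\chi',\chi}F_\chi$, equipped with the differential $q=(q_\chi)$. The {\bf algebra of observables} is $\QFT(\Xi):=H^0(\WW(\Xi),q)$.
\end{defi}

Each $\chi$ identifies $\WW(\Xi)$ with $W(\Xi)$. By unitarity of $T$, the maps $\alpha$ preserve the involution and $q$ preserves it up to sign. So $\QFT(\Xi)$ is a unital $\ast$-algebra over $\mathbb C[[\hbar]]$. Part d) says that the interacting fields are elements of $\WW(\Xi)$, and that $q$ acts on them by the quantum BRST operator $\hat s$, as the BRST charge does in \cite{Hollands,Tehrani}. In particular, the gauge invariant composite fields of \cite{Hollands} and \cite[Theorem 12]{Frob} define elements of $\QFT(\Xi)$.

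Now let $f:\Xi_1\to\Xi_2$ be a morphism, $\chi_1$ a switching function on $M_1$ and $K'\subset M_1$ compact. We call a switching function $\tilde\chi$ on $M_2$ {\bf adapted} to $(\chi_1,K')$ if
\[
\tilde\chi=\chi_1\text{ on }J(K')\cap M_1,\qquad\tilde\chi=1\text{ on }J^+(K')\setminus M_1,\qquad\tilde\chi=0\text{ on }J^-(K')\setminus M_1 .
\]
Such functions exist. Indeed, causal convexity gives $J^+(K')\cap J^-(K')\subset M_1$, and the sets $J^-(K')\cap\supp\chi_1$ and $J^+(K')\cap\supp(1-\chi_1)$ are compact in $M_1$. So the prescription for a larger $K'$ defines a smooth function near $J(K')$. We glue it to any switching function of $M_2$ by a partition of unity.

\begin{theo}\label{theo:functor}
$\WW$ is a covariant functor from $\Bkg$ to differential graded $\ast$-algebras. For $F\in W(\Xi_1)$ of finite weight, regarded as the $\chi_1$-component of a family, $\WW(f)F$ is the family whose $\tilde\chi$-component is $f_\ast F$. Here $\tilde\chi$ is adapted to $(\chi_1,K')$ and $K'$ is sufficiently large. The functor $\QFT$ satisfies the causality property: the images of two morphisms with causally disjoint ranges commute in the graded sense.
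\end{theo}
\begin{proof}
Let $F$ be supported in $K$, and let $K'$ contain a neighborhood of $K\cup(J^-(K)\cap\supp\chi_1)$. Two adapted functions agree on $J(K')$. By Lemma \ref{lem:finite}, $f_\ast F$ is then a constant solution of (\ref{eq:transport}) between them. So $\WW(f)F$ does not depend on $\tilde\chi$ or $K'$. The map $\WW(f)$ does not lower the weight, so it extends to all of $W(\Xi_1)$. It is a $\ast$-homomorphism because $f_\ast$ is one.

Consider $D_{\tilde\chi}(\tilde Y)f_\ast F$, where $\tilde Y$ is $X_{\tilde\chi}$ or the difference of two interactions adapted to possibly different functions on $M_1$. Let $Y$ be the corresponding functional on $M_1$. By Lemma \ref{lem:finite} and adaptedness, only the part of $\tilde Y$ near a fixed compact subset of $M_1$ contributes, and there $\tilde Y=Y$. Once $K'$ contains this part, the interaction in its past is also supported in $M_1$. Naturality of $T$ then gives
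\[
D_{\tilde\chi}(\tilde Y)f_\ast F=f_\ast D_{\chi_1}(Y)F .
\]
Up to any fixed weight, $q$ and $\alpha$ involve finitely many such steps. Hence $\WW(f)$ commutes with $q$ and does not depend on $\chi_1$.

If a function on $M_3$ is adapted to $(\tilde\chi,K'')$ with $K''\supseteq K'$, then it is adapted to $(\chi_1,K')$. This proves functoriality.

For causally disjoint $M_1,M_2\subseteq M_3$, the two prescriptions for an adapted function overlap only outside $M_1\cup M_2$, and there they agree. So one function is adapted to both. The corresponding components of the two images have causally disjoint supports and therefore commute.
\end{proof}

\begin{propo}\label{propo:limit}
There is a natural isomorphism of complexes $\kappa:C^{\rm gf}\to\WW/\hbar\WW$.
\end{propo}
\begin{proof}
For $F\in C_n^{\rm gf}(\Xi)$ choose $\chi$ with $\chi=1$ near $J^+(\supp F)$, and put $\kappa(F)_\chi:=F\circ r_\chi$ with $r_\chi:=r_{V_\chi}$. Each term of $r_\chi$ is a composite of local polynomials and retarded Green's operators with a past compact cutoff. So $F\circ r_\chi$ is microcausal by Lemma \ref{lem:admissible}.

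Modulo $\hbar$, each $D_\chi(Y)$ is a Poisson bracket with microcausal functionals. The derivative of such a functional at a smooth configuration has no causal covectors in its wave front set, so the causal propagator maps it to a smooth section. Thus $D_\chi(Y)$ and $q_\chi$ are, modulo $\hbar$, derivatives along formal vector fields on the smooth configurations. By the chain rule, it suffices to check for linear $F$ that $\kappa(F)$ is independent of $\chi$ and that $q\kappa(F)=\kappa(sF)$. For linear $F$ both statements follow from Proposition \ref{propo:q} d) and Theorem \ref{theo:T}.

For adapted $\tilde\chi$ the M{\o}ller maps of $M_1$ and $M_2$ agree near $\supp F$, so $\kappa$ is natural. Finally, in any fixed component $\kappa(F)=F+(\text{terms of higher degree})$. Hence $\kappa$ extends to an isomorphism of the complete spaces.
\end{proof}

\section{\label{sec:linear}The linearized theory and the time-slice axiom}

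The following lemma is of a type familiar from gluing constructions, cf.\ \cite{Delay}. We write $C^\infty_K$ for the sections of $\ad P$ supported in $K$.

\begin{lem}\label{lem:div}
Let $\mathcal M$ be a connected open subset of a spacetime or of a Cauchy surface, let $K\subset\mathcal M$ be compact, and let $\delta$ be the covariant codifferential of any connection.
\begin{itemize}
\item[a)] For each nonempty open $B\subseteq\mathcal M$ there are continuous linear maps $\sb,\sr$ on $C_K^\infty$ with $1=\delta\sb+\sr$. Their values are supported in fixed compact subsets of $\mathcal M$ and of $B$, respectively.
\item[b)] Let $\xi_\alpha$ be a basis of the parallel sections on $\mathcal M$ and let $\beta_\alpha$ be compactly supported sections dual to it. Then there is a continuous $\sb$ on $C^\infty_K$, with values supported in a fixed compact set, such that $\delta\sb\gamma=\gamma-\sum_\alpha\ip{\xi_\alpha}{\gamma}\beta_\alpha$.
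\item[c)] Let $\mathcal M=\mathbb R\times\Sigma$ be a spacetime with Cauchy temporal function $t$ and non-compact $\Sigma$. Then $\delta$ has a continuous right inverse from sections supported in $|t|\le2$ to one-forms supported in $|t|\le3$.
\end{itemize}
\end{lem}
\begin{proof}
Proof of a): Work in a coordinate cube, regard one-forms as vector densities, and use a frame that is parallel along $x^1$. For a bump function $\varrho(x^1)$ of integral one, $\gamma-\varrho\int\gamma\,\dd x^1$ is the $x^1$-derivative of a compactly supported section, hence a divergence. This confines the $x^1$-range of the support to $\supp\varrho$ without enlarging the other ranges. Repeating the step for each coordinate moves the support into any prescribed subcube. A partition of unity and finite chains of overlapping cubes give the claim.

Proof of b): Enlarge $K$ so that it contains an open set $B\neq\emptyset$ and all $\supp\beta_\alpha$. The symbol of $\delta$ is surjective. So there is a properly supported pseudodifferential operator $\sb_0$ with $\delta\sb_0=1-\sr_0$ and $\sr_0$ smoothing. Applying a) to the values of $\sr_0$ gives
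\[
\delta(\sb_0+\sb\sr_0)=1-\sr\sr_0 .
\]
The operator $\sr\sr_0$ on the Fr\'echet space $C^\infty_K$ is compact. By Riesz theory, $\delta$ therefore has a continuous right inverse on $C_K^\infty$ up to a continuous operator of finite rank. Consequently every linear functional that vanishes on $\delta\Omega^1_0$ is continuous on each $C_K^\infty$. It is then a parallel distribution, hence a parallel section. So $\delta\Omega_0^1$ is the annihilator of the $\xi_\alpha$, and a finite rank correction gives the formula.

Proof of c): Exhaust $\Sigma$ by compact sets $K_\nu$, with $K_0=\emptyset$, whose complements have no relatively compact components. Each component of $O_\nu:=(-3,3)\times(\Sigma\setminus K_\nu)$ then meets $O_{\nu+1}$. Suppose that the remainder after $\nu$ steps is supported in $O_\nu$. Multiply it by a function in $C_0^\infty(\Sigma)$ that equals one near $K_{\nu+1}$, and use a) inside $O_\nu$ to move this compactly supported piece into $O_{\nu+1}$. The sum of the resulting one-forms is locally finite and depends continuously on $\gamma$.
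\end{proof}

\begin{propo}\label{propo:Pi}
There is an admissible operator $\sh$ of degree $-1$ on $L$, zero on $L^0$, such that $\Pi:=1-Q\sh-\sh Q$ is the identity on $L^{-1}$, a projection onto $\SS$ on $L^0$, and zero on $L^2$. On $L^1$ the following holds.
\begin{itemize}
\item[a)] If the Cauchy surfaces are non-compact, then $\Pi=0$.
\item[b)] If they are compact, let $\xi_\alpha$ be a basis of the $\bA$-parallel sections on $M$. Then $\Pi j=\sum_\alpha\eta^\alpha(j)\,j_\alpha$ with $Qj_\alpha=0$, $\eta^\alpha\circ Q=0$ and $\eta^\alpha(j_\beta)=\delta^\alpha_\beta$. If $Qj=0$, then $\eta^\alpha(j)$ is, up to sign, the charge $\int_\Sigma\ip{\xi_\alpha}{j(n)}$ on a Cauchy surface with unit normal $n$.
\end{itemize}
\end{propo}
\begin{proof}
Choose a switching function $\theta(t)$ with $\dd\theta$ supported in $|t|<1$. On $L^2$ put $\sh:=\sh^+\theta+\sh^-(1-\theta)$. Then $Q\sh=1$ by (\ref{eq:hpm}). For $j\in L^1$, the section $j':=j-\sh Qj$ is closed, so $\gamma:=Q(\theta j')$ is supported in $|t|<1$.

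Take $\sb_0,\sr_0$ as in the previous proof, with kernels supported in $|t-t'|\le1$. Let $\sb$ be the map of Lemma \ref{lem:div} c) in case a), and that of Lemma \ref{lem:div} b) in case b). The operator $\sb':=\sb_0+\sb\sr_0$ is admissible, because $\sb\sr_0$ is smoothing. Moreover $\sb'\gamma$ has time-compact support and $Q\sb'\gamma=\gamma-\sigma$. Here $\sigma=0$ in case a), while in case b)
\[
\sigma=\sum_\alpha\eta^\alpha(j)\beta_\alpha,\qquad\eta^\alpha(j):=\ip{\xi_\alpha}{\gamma}.
\]
We define
\[
\sh j:=\sh^+(\theta j'-\sb'\gamma)+\sh^-\big((1-\theta)j'+\sb'\gamma\big).
\]
By (\ref{eq:hpm}), $Q\sh j=j'-(\sh^+-\sh^-)\sigma$, and hence $\Pi j=(\sh^+-\sh^-)\sigma$. This proves a). It also gives the formula in b), with the closed sections $j_\alpha:=(\sh^+-\sh^-)\beta_\alpha$.

In case b) the sections $\theta j_\beta-\sh^+\beta_\beta$ and $[Q,\theta]\Phi$ have compact support. This gives $\eta^\alpha(j_\beta)=\delta^\alpha_\beta$ and $\eta^\alpha(Q\Phi)=0$. The charge formula is Stokes' theorem. In both cases $Q\Pi=\Pi Q=0$ on $L^0$, and $\Pi$ is the identity on $\SS$.
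\end{proof}

The operator $\sum_k\Pi^{\otimes(k-1)}\otimes\sh\otimes1^{\otimes(n-k)}$ is a homotopy between $\Pi^{\otimes n}$ and the identity. By Lemma \ref{lem:admissible} its symmetrized transpose acts on $C_n(\Xi)$. Therefore
\begin{equation}\label{eq:homotopic}
F\mapsto F\circ\Pi\quad\text{is homotopic to the identity of }(C_n(\Xi),s_0).
\end{equation}

\begin{theo}\label{theo:timeslice}
$\QFT$ satisfies the time-slice axiom: if $M_1$ contains a Cauchy surface of $M_2$, then $\QFT(f)$ is an isomorphism.
\end{theo}
\begin{proof}
Choose a switching function $\theta$ on $M_2$ with $\dd\theta$ supported between two Cauchy surfaces of $M_1$. On both spacetimes, $\sh^+\theta+\sh^-(1-\theta)$ is an admissible homotopy between the identity of $L$ and $(\sh^+-\sh^-)[Q,\theta]$. The latter operator depends only on the restriction to $M_1$, so it is a homotopy inverse of the restriction map. As in (\ref{eq:homotopic}), $f_\ast$ is then a homotopy equivalence on each $(C_n,s_0)$. The filtration by polynomial degree is complete, so $C(f)$ is a quasi-isomorphism. By Proposition \ref{propo:limit} the mapping cone of $\WW(f)$ is acyclic modulo $\hbar$. It is $\hbar$-adically complete and torsion-free, hence acyclic.
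\end{proof}

\section{\label{sec:gauss}The Gauss constraint}

In this section the model is faithful. Cauchy data on $\Sigma$ are tuples $\Psi=(a,e,\phi,\pi,\psi,\bar\psi)$, where $E=\bar E+e$ is the electric field and $\pi$ is the momentum of $\phi$. With suitable normalizations, the Gauss constraint $\GG(\Psi)=0$ is given by
\[
\ip{\xi}{\GG(\Psi)}=\int_\Sigma\Big(\ip{D_{\bA+a}\xi}{\bar E+e}+\ip{\xi\phi}{\pi}+\bar\psi\slashed n\,\xi\psi\Big).
\]
Thus $\GG=\GG_1+\GG_2$. The linear part $\GG_1$ is $\delta_{\bA}e$ plus a term $[a,\bar E]$. The quadratic part $\GG_2$ contains no derivatives.

Let $\Lambda$ be a finite-dimensional supercommutative local algebra with maximal ideal $\mathfrak m$. A {\bf $\Lambda$-valued solution} is an even element of $\mathfrak m\otimes L^0$ that solves the nonlinear field equations. Even data with coefficients in $\mathfrak m$ that satisfy $\GG=0$ determine a unique such solution in the gauge $\delta_{\bA}a=0$, $a(n)|_\Sigma=0$. As usual, one solves the gauge-fixed equations, and the gauge condition propagates by the Noether identity. Since $\mathfrak m$ is nilpotent, this takes only finitely many linear hyperbolic problems. The solution is therefore global and depends causally on the data. Every element of $C(\Xi)$ can be evaluated on it, with ghosts and antifields set to zero, and $s$-exact elements give zero.

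For an open set $O\subseteq\Sigma$ with finitely many components, define the finite-dimensional space
\[
\h(O):=\{\xi\in\Gamma^\infty(\ad P|_O):\ D_{\bA}\xi=0,\ [\xi,\bar E]=0\}.
\]
By Lemma \ref{lem:div} b), $\GG_1$ maps the compactly supported data $(a,e)$ in $O$ onto the annihilator of $\h(O)$. The {\bf charge} of a compactly supported $\Psi\in\ker\GG_1$ is $\mu(\Psi):=\ip{\,\cdot\,}{\GG_2(\Psi)}\in\h(O)^\ast$.

\begin{defi}
A {\bf block} of charge $\epsilon\in\h(O)^\ast$ is a pair $u,w\in\ker\GG_1$, compactly supported in $O$ and either both bosonic or both fermionic, such that $\mu(xu+yw)=xy\,\epsilon$. Here $x,y$ are supercommuting variables of the parity of the block.
\end{defi}

\begin{lem}\label{lem:blocks}
There is a basis $\epsilon_\alpha$ of $\h(O)^\ast$ with the following property. For every $N$ there are blocks $(u_{\alpha k},w_{\alpha k})$, $k=1,\dots,N$, of charge $\epsilon_\alpha$ and of a parity depending only on $\alpha$, such that different blocks have disjoint supports.
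\end{lem}
\begin{proof}
We may assume that $O$ is connected. A parallel section acts trivially in a representation at one point if and only if it does so everywhere. Let $\mathcal E_b\subseteq\h(O)^\ast$ be the annihilator of the $\xi$ that act trivially on $\g\oplus U_b$, and let $\mathcal E_f$ be the annihilator of those that act trivially on $U_f$. By faithfulness, $\mathcal E_b+\mathcal E_f=\h(O)^\ast$.

We claim that, for every coordinate ball $B\subseteq O$, the charges of bosonic data supported in $B$ span $\mathcal E_b$. They clearly lie in $\mathcal E_b$. So we must find, for each $\xi$ that acts nontrivially on $\g\oplus U_b$, a datum with $\mu(\Psi)(\xi)\ne0$. If $\xi$ acts nontrivially on $U_b$, bump functions $\phi,\pi$ will do, since $\GG_1$ does not involve matter fields.

Suppose instead that $\ad_\xi\neq0$. Take a smaller concentric ball $B'$ and a frame that is parallel along $x^1$. Consider $a=v\,\dd x^1$ with $v\in C_0^\infty(B',\g)$. By Lemma \ref{lem:div} b), for $v$ in a subspace of finite codimension there is an $e_v$ supported in $B$ with $\GG_1(a,e_v)=0$. Next, the vector densities $v'(x^2,x^3)\,\partial_1$ are divergence free. Cut them off outside $\overline{B'}$ and apply Lemma \ref{lem:div} b) to the connected set $B\setminus\overline{B'}$. For $v'$ in a subspace of finite codimension, we obtain an $e'$ supported in $B$ with $\GG_1(0,e')=0$ and $e'=v'\partial_1$ on $B'$. The polarization of $\mu(\cdot)(\xi)$ on $(a,e_v)$ and $(0,e')$ is
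\[
\int_{B'}\ip{[v,\xi]}{v'}\,\dd^3x .
\]
This bilinear form has infinite rank, so it does not vanish on subspaces of finite codimension. The claim follows.

Charges add for disjoint supports. Take $\dim\mathcal E_b$ disjoint balls and choose one datum in each, with charge outside the span of the previous charges. Complex linear combinations of these data realize every $\epsilon\in\mathcal E_b$ as a charge, inside any given open set. If $u_1,u_2$ have charge $\epsilon$ and disjoint supports, then $u=u_1+iu_2$ and $w=(u_1-iu_2)/4$ form a block of charge $\epsilon$.

Similarly, a bump $\psi$ and a bump $\bar\psi$ always form a block, and the charges of these blocks span $\mathcal E_f$ in any ball. Sums over disjoint balls realize every $\epsilon\in\mathcal E_f$. It remains to choose the basis $\epsilon_\alpha$ inside $\mathcal E_b\cup\mathcal E_f$.
\end{proof}

We next fix a geometric construction. Let $M_1\subseteq M_2$, let $\Sigma_1$ be a non-compact Cauchy surface of $M_1$, and let $K\subset M_1$ be compact and nonempty. Choose a compact $K'\subset\Sigma_1$ that contains $J(K)\cap\Sigma_1$ in its interior, and $\beta\in C_0^\infty(\Sigma_1)$ equal to one near $K'$. A compact smooth domain around $\supp\beta$ is acausal in $M_2$, so it lies in a Cauchy surface $\Sigma_2$ of $M_2$. We put
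\begin{equation}\label{eq:holes}
O:=\text{the union of the components of }\Sigma_2\setminus K'\text{ that meet }\supp\dd\beta .
\end{equation}
This set is nonempty and has finitely many components. In both spacetimes, a solution near $K$ is determined by its data on $K'$.

Given $\Phi_1,\dots,\Phi_n\in\SS(\Xi_1)$, each bosonic or fermionic, we define a test algebra $\Lambda$. For $k=1,\dots,n$ it has even generators $x_k,y_k$, odd generators $x'_k,y'_k$, and a generator $\vartheta_k$ of the parity of $\Phi_k$. The generators supercommute and square to zero. We put
\[
m_k:=x_ky_kx_k'y_k'\vartheta_k,\qquad I:=(m_1,\dots,m_n).
\]
Then $I^{n+1}=0$, $\mathfrak m^{5n+1}=0$ and $m_1\cdots m_n\neq0$. It is essential that $\Lambda$ does not depend on $K$.

\begin{propo}\label{propo:extension}
After a linear gauge transformation of the $\Phi_k$, there is for every compact $K\subset M_1$ a $\Lambda$-valued solution $\Phi$ on $M_2$ with
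\[
\Phi\equiv\sum_km_k\Phi_k\mod I^2\qquad\text{near }K .
\]
\end{propo}
\begin{proof}
Put the $\Phi_k$ into the gauge described above and let $\Psi_k\in\ker\GG_1$ be their data on $\Sigma_1$. Take $O$ from (\ref{eq:holes}) and the blocks of Lemma \ref{lem:blocks} with $N=n$. Let $x_{\alpha k}$ be $x_k$ or $x'_k$, according to the parity of the block. On $\Sigma_2$ we consider even data of the form
\begin{equation}\label{eq:ansatz}
\Psi=\sum_km_k\,\beta\Psi_k+\sum_{\alpha,k}\big(x_{\alpha k}u_{\alpha k}+c_{\alpha k}w_{\alpha k}\big)+\Psi' .
\end{equation}
Here $c_{\alpha k}\in(m_k/x_{\alpha k})\Lambda$. The term $\Psi'$ is compactly supported, has coefficients in $I$, and is supported in $O$ modulo $I^2$.

For any such $\Psi$, the section $\GG(\Psi)$ is compactly supported, has coefficients in $I$, and is supported in $O$ modulo $I^2$. Indeed, $\GG_1(\beta\Psi_k)$ is supported in $\supp\dd\beta$, and $\GG_1$ annihilates the blocks. In $\GG_2$, different blocks do not interact, and within one block we have $x_{\alpha k}^2=c_{\alpha k}^2=0$ and $x_{\alpha k}c_{\alpha k}\in I$. A block times a term with coefficients in $I$ has coefficients in $I$ and support in $O$. The remaining products have coefficients in $I^2$.

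Start with $c_{\alpha k}=0$ and $\Psi'=0$. Let $m\in I$ be a monomial of least degree whose coefficient $\gamma$ in $\GG(\Psi)$ is nonzero, and choose $k$ such that $m_k$ divides $m$. If $m\notin I^2$, then $\gamma$ is supported in $O$. The charges $\epsilon_\alpha$ span $\h(O)^\ast$, so
\[
\gamma=\GG_1(z)+\sum_\alpha\lambda_\alpha\,\GG_2(u_{\alpha k},w_{\alpha k})
\]
with $\lambda_\alpha\in\mathbb C$ and a bosonic datum $z$ compactly supported in $O$. Here $\GG_2(u,w)$ is the coefficient of $xy$ in $\GG_2(xu+yw)$. If $m\in I^2$, we first move $\gamma$ into $O$ by Lemma \ref{lem:div} a). We get the same formula with $z$ compactly supported in $\Sigma_2$.

Now subtract $mz$ from $\Psi'$ and $\pm\lambda_\alpha\,m/x_{\alpha k}$ from $c_{\alpha k}$. The sign is chosen so that multiplication by $x_{\alpha k}$ gives $\lambda_\alpha m$. The form (\ref{eq:ansatz}) is preserved and the term $m\gamma$ is cancelled. All other changes of $\GG(\Psi)$ have higher degree than $m$. After finitely many steps, $\GG(\Psi)=0$.

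Near $K'$ we have $\Psi\equiv\sum m_k\Psi_k$ modulo $I^2$. By causal dependence, the solution with data $\Psi$ vanishes modulo $I$ near $K$. There it solves the linearized equations modulo $I^2$, and the claim follows by uniqueness.
\end{proof}

\begin{theo}\label{theo:classical}
For every morphism $f$, the map $H^0(C(\Xi_1))\to H^0(C(\Xi_2))$ is injective.
\end{theo}
\begin{proof}
If $\Sigma_1$ is compact, the map is an isomorphism by the proof of Theorem \ref{theo:timeslice}. So let $\Sigma_1$ be non-compact, and let $F=F_n+F_{n+1}+\cdots$ be a cocycle of ghost number zero that is not exact. Then $s_0F_n=0$.

By Proposition \ref{propo:Pi} a), $F_n\circ\Pi$ contains no antifields. Having ghost number zero, it then contains no ghosts either. Hence, if $F_n$ vanishes on $\SS$, it is $s_0$-exact by (\ref{eq:homotopic}), and subtracting an exact element from $F$ raises $n$. This cannot go on forever, since $F$ is not exact and $C(\Xi_1)$ is complete. We may therefore assume that
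\[
F_n(\Phi_1,\dots,\Phi_n)\ne0
\]
for some bosonic or fermionic $\Phi_k\in\SS$. Because $s_0F_n=0$, this number is invariant under linear gauge transformations. If $n=0$, then $f_\ast F$ is nonzero on the zero solution and we are done.

Otherwise let $K$ contain the supports of $F_n,\dots,F_{5n}$, and take $\Phi$ from Proposition \ref{propo:extension}. The terms $F_\nu$ with $\nu>5n$ vanish on $\Phi$ because $\mathfrak m^{5n+1}=0$. Those with $n<\nu\le5n$ vanish because $I^{n+1}=0$. Therefore
\[
(f_\ast F)(\Phi)=\pm\,n!\;m_1\cdots m_n\,F_n(\Phi_1,\dots,\Phi_n)\neq0,
\]
and $f_\ast F$ is not exact.
\end{proof}

\begin{theo}\label{theo:vanishing}
For every object $\Xi$ we have $H^{-1}(C(\Xi))=0$.
\end{theo}
\begin{proof}
Give antifields of fields the antifield number one, and antifields of ghosts the antifield number two. Let $\partial=\partial_0+\partial_1+\cdots$ be the Koszul-Tate differential, i.e.\ the part of $s$ that lowers this number. It vanishes on fields and ghosts, and $s-\partial$ preserves the antifield number \cite{BBH}.

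It suffices to show that $\partial$ is acyclic in positive antifield number. Indeed, the component of lowest antifield number $p$ of a cocycle of ghost number $-1$ is $\partial$-closed, and $p\ge1$. It can then be removed by subtracting an $s$-exact term. Iteration converges, because antifield number $p$ requires polynomial degree at least $p/2$.

The homotopy $\sh$ vanishes on $L^0$, so (\ref{eq:homotopic}) also holds for $\partial_0$. Let $\mathcal U$ be the algebra of restrictions of polynomial microcausal functionals to $L^{-1}\oplus\SS$. By Proposition \ref{propo:Pi}, the homology of $\partial_0$ is $\mathcal U$ if $\Sigma$ is non-compact. In that case $\partial$ is acyclic in positive antifield number by induction on the polynomial degree.

If $\Sigma$ is compact, the homology of $\partial_0$ is $\mathcal U\otimes\bigwedge[\eta^\alpha]$. We compute the differential induced on it by $\partial_1$. On $\SS$, the function $\partial_1\eta^\alpha$ is $\eta^\alpha$ applied to the quadratic part of the field equation. This quadratic part is $Q$-closed by the Noether identity. The normal component of the Yang-Mills equation is the Gauss constraint, and $\xi_\alpha|_\Sigma\in\h(\Sigma)$ annihilates the image of $\GG_1$. So the charge formula of Proposition \ref{propo:Pi} b) gives $\partial_1\eta^\alpha=\pm\mu(\cdot)(\xi_\alpha)$. We obtain the Koszul complex of these quadratic functions over $\mathcal U$.

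Apply Lemma \ref{lem:blocks} with $O=\Sigma$. The parallel sections on $M$ inject into $\h(\Sigma)$, so we can choose the $\xi_\alpha$ dual to a subset of the $\epsilon_\alpha$. Take $N$ blocks for each $\alpha$ in this subset and extend them to linearized solutions. These solutions are linearly independent. Let $x_{\alpha k},y_{\alpha k}$ be dual coordinates, given by smooth test sections. Lemma \ref{lem:admissible} and Taylor expansion give
\[
\mathcal U=\mathrm{Sym}[x_{\alpha k},y_{\alpha k}]\otimes\mathcal U',
\]
where $\mathcal U'$ consists of the restrictions to the common kernel of these coordinates.

Filter the Koszul complex by the degree in $\mathcal U'$. This filtration is finite in each polynomial degree. The associated graded complex is the tensor product of $\mathcal U'$ with the two-term complexes given, for each $\alpha$, by multiplication with
\[
\sum_{k=1}^Nx_{\alpha k}y_{\alpha k}\qquad\text{on }\mathrm{Sym}[x_{\alpha1},y_{\alpha1},\dots,x_{\alpha N},y_{\alpha N}].
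\]
For even variables this multiplication is injective. For odd variables it is injective in degrees below $N$, by the Lefschetz property of the exterior algebra of a symplectic vector space. By the K\"unneth formula, the Koszul homology vanishes in positive antifield number and polynomial degree below $N$. As $N$ is arbitrary, it vanishes in all positive antifield numbers.

Finally, let $F=F_n+\cdots$ be a $\partial$-cycle of positive antifield number. The class of $F_n$ is a Koszul cycle. Hence $F_n=\partial_1F'_{n-1}+\partial_0F'_n$ for some $F'_{n-1},F'_n$ with $\partial_0F'_{n-1}=0$. Then $F-\partial(F'_{n-1}+F'_n)$ starts in degree $n+1$. Iteration shows that $F$ is a boundary.
\end{proof}

\section{\label{sec:locality}The locality property}

\begin{theo}\label{theo:main}
For any model with anomaly-free time-ordered products, the following are equivalent:
\begin{itemize}
\item[(i)] $\QFT(f)$ is injective for every morphism $f$ in $\Bkg$.
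\item[(ii)] The model is faithful.
\end{itemize}
\end{theo}
\begin{proof}
Assume (ii). By Proposition \ref{propo:limit}, Theorems \ref{theo:classical} and \ref{theo:vanishing} apply to $\WW/\hbar\WW$. Let $F\in\WW(\Xi_1)$ be a cocycle of degree zero with $\WW(f)F=qB$.

By Theorem \ref{theo:classical}, $F$ is exact modulo $\hbar$. So $F=qN_0+\hbar F^{(1)}$ for some $N_0$ and $F^{(1)}$, and
\[
\hbar\,\WW(f)F^{(1)}=q\big(B-\WW(f)N_0\big).
\]
Thus $B-\WW(f)N_0$ is a cocycle of degree $-1$ modulo $\hbar$. By Theorem \ref{theo:vanishing} it has the form $qB'+\hbar B^{(1)}$. Multiplication by $\hbar$ is injective on $\WW$, so
\[
qF^{(1)}=0,\qquad\WW(f)F^{(1)}=qB^{(1)} .
\]
Hence $F^{(1)}$ satisfies the same hypotheses as $F$. Iterating, we find $F=q\sum_{k\ge0}\hbar^kN_k$. This proves (i).

Conversely, let $0\neq\xi\in\z$. The Lagrangian splits along $\g=\z\oplus\z^\perp$, and $V_\chi$ does not depend on the $\z$-components of the BV fields. The time-ordered products commute with functional derivatives and $s_0$ does not mix the two sectors. So by (\ref{eq:ward}) the same holds for $X_\chi$, and also for $R_\chi(Y)$ with $Y=X_\chi$ or $Y=V_{\chi'}-V_\chi$. On linear functionals of the $\z$-sector we therefore have $q_\chi=s_0$, $\alpha=\mathrm{id}$, $\WW(f)=f_\ast$ and $\kappa=\mathrm{id}$.

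We now use the example of \cite[Section 5]{BDS}. Let $M_2$ be Minkowski spacetime and $M_1=M_2\setminus J(\{0\})$, both with the trivial background. On $M_1$ the Coulomb field $a=\xi\,\dd t/r$ is a solution, and $\ast\dd a$ is closed but not exact. By Poincar\'e duality there is a closed $\zeta\in\Omega_0^2(M_1)$ such that the cocycle
\[
F:=\int\zeta\wedge\ast\ip{\xi}{\dd a}
\]
is nonzero on this solution. So $[F]\ne0$ in $\QFT(\Xi_1)$. On $M_2$ we have $\zeta=\dd\lambda$ with $\lambda$ compactly supported. Then $f_\ast F$ is the smeared $\z$-component of Maxwell's equation, which is $s_0$ of a linear functional in the $\z$-sector. Hence $\QFT(f)[F]=0$.
\end{proof}

Combining Theorems \ref{theo:zahn}, \ref{theo:functor}, \ref{theo:timeslice} and \ref{theo:main}, we obtain:

\begin{cor}
Consider a faithful model with at most one $U(1)$ factor whose one-loop anomalies cancel. Then $\QFT$ is a locally covariant quantum field theory on $\Bkg$: it satisfies causality, the time-slice axiom and locality. This includes spinor and scalar QED, pure Yang-Mills theory with semisimple structure group, QCD, and the Standard Model expanded around vanishing Higgs field.
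\end{cor}

\begin{rem}
For a faithful model, Theorem \ref{theo:vanishing} and the long exact sequence of multiplication by $\hbar$ show that $\QFT(\Xi)$ has no $\hbar$-torsion. Moreover $\QFT(\Xi)/\hbar\QFT(\Xi)$ embeds into the classical observables. Locality passes to every subfunctor of $\QFT$, for instance to the algebras generated by the gauge invariant composite fields.
\end{rem}

\begin{rem}
There is no conflict with \cite{BDS,BDHS}. At lowest weight, $\WW(f)$ is the morphism of the free theory, which is not injective on cohomology. In QED the flux $F$ used above has weight one. Its image is cohomologous to the interacting current smeared with $\lambda$, which has weight two. So the flux is not annihilated but moved to the next order of perturbation theory, an effect that the free theory cannot see.
\end{rem}

\section{\label{sec:magnetic}Magnetic charges and the non-perturbative classical theory}

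Morphisms in $\Bkg$ preserve the bundle, so magnetic charges have played no role so far. We now allow all bundles at once and consider classical pure Yang-Mills theory without any expansion.

Let $\mathrm{Sol}(M)$ be the set of isomorphism classes of pairs $(P,A)$, where $A$ is a smooth Yang-Mills connection on a principal $G$-bundle $P$ over $M$. Let $\mathfrak O(M)$ be the algebra of functions on $\mathrm{Sol}(M)$ that depend only on the isomorphism class of the germ of $(P,A)$ along some compact set. Restriction of solutions makes $\mathfrak O$ a covariant functor on spacetimes. We use the theorem of Chru\'sciel and Shatah \cite{CS}: for compact $G$, smooth Cauchy data that satisfy the constraint on a four-dimensional globally hyperbolic spacetime have a global smooth solution. On domains of dependence it is unique up to gauge.

\begin{theo}
Let $G$ be compact and connected.
\begin{itemize}
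\item[a)] Let $G$ be semisimple, $M_1\subseteq M_2$ an embedding and $P$ a principal $G$-bundle over $M_2$. Near any compact $K\subset M_1$, every Yang-Mills connection on $P|_{M_1}$ is gauge equivalent to a Yang-Mills connection defined on all of $P$.
\item[b)] The functor $\mathfrak O$ satisfies the locality property if and only if $G$ is simply connected.
\end{itemize}
\end{theo}
\begin{proof}
Proof of a): If $\Sigma_1$ is compact, this is the global existence theorem. Otherwise let $(A_1,E_1)$ be the data on $\Sigma_1$, and take $\beta$, $\Sigma_2$ and $O$ as in (\ref{eq:holes}). Choose a connection $A$ over $\Sigma_2$ that equals $A_1$ near $\supp\beta$.

The algebra $\g$ contains two elements with trivial common centralizer: take a regular element and an element with a nonzero component in each of its root spaces. Modify $A$ in a small ball in each component of $O$ so that these two elements occur as curvature components at the center of the ball. A parallel section commutes with the curvature, so there is now no nonzero parallel section on $O$.

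The section $\delta_A(\beta E_1)$ has compact support in $O$. By Lemma \ref{lem:div} b) it equals $\delta_Ae$ for some $e$ compactly supported in $O$. The data $(A,\beta E_1-e)$ satisfy the constraint and agree with $(A_1,E_1)$ near $K'$. Their global solution is the required connection.

Proof of b): If $G$ is simply connected, it is semisimple and its classifying space is $3$-connected. Spacetimes are homotopy equivalent to three-manifolds, so every principal $G$-bundle over them is trivial and extends along any embedding. By a), an element of $\mathfrak O(M_1)$ that vanishes on all restricted solutions vanishes identically.

If $\pi_1(G)\ne0$, choose a homomorphism $U(1)\to G$ that is nontrivial in $\pi_1(G)$. It maps the Dirac monopole to a Yang-Mills connection on $M_1=M_2\setminus J(\{0\})$, where $M_2$ is Minkowski spacetime. The bundle of this connection is nontrivial over a sphere around the origin. The function that equals one on solutions whose bundle is nontrivial over this sphere, and zero otherwise, is a nonzero element of $\mathfrak O(M_1)$. Its image in $\mathfrak O(M_2)$ vanishes.
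\end{proof}

Thus, at the classical level, the question raised in \cite{Benini} about the magnetic failure of locality has a simple answer. The gauge field itself cures it when the structure group is simply connected, because every monopole can then be filled in smoothly.

\end{document}
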